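\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BR}{\mathbf{R}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BN}{\mathbf{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Hess}{Hess}

\title{Sharp Examples of Area Minimizing Surfaces in $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give sharp forms of three examples of Coskunuzer. Our first result is a converse to the Meeks-Yau theorem. Let $M\subset\BR^3$ be a compact domain with smooth connected boundary. Every smooth simple closed curve in $\partial M$ which is nullhomotopic in $M$ bounds an embedded area minimizing disk of $\BR^3$ if and only if every such curve bounds an area minimizing disk of $\BR^3$ contained in $M$. We also show that embeddedness fails for curves on strictly mean convex balls with total curvature less than $4\pi+\e$, which is optimal. We then find the exact topological conditions under which, for all strictly mean convex metrics on a $3$-manifold, White's decomposition theorem holds, and absolutely area minimizing surfaces with given disjoint boundaries are disjoint.
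\end{abstract}

\maketitle

\section{Introduction}

This paper is about three well-known properties of area minimizing surfaces: embeddedness of disks, decomposition at boundaries with multiplicity, and disjointness. Coskunuzer \cite{Co1} showed by examples that each of them can fail just outside the setting of the classical theorems. We determine where the failure begins.

The first property is embeddedness. Let $M\subset \BR^3$ be a mean convex domain and let $\Gamma\subset\partial M$ be nullhomotopic in $M$. By Meeks and Yau \cite{MY1,MY2}, a disk of least area \emph{in $M$} bounding $\Gamma$ is embedded. Spadaro \cite{Sp} found a domain for which the disk of least area \emph{in $\BR^3$} leaves $M$, and Coskunuzer \cite{Co1} found one for which it is not embedded. Our main result (Theorem \ref{converse}) says that these two failures happen for exactly the same domains. \emph{If $M$ is any compact domain with smooth connected boundary, and one such curve bounds no area minimizing disk of $\BR^3$ inside $M$, then another such curve bounds no embedded area minimizing disk.} No curvature or genus assumption is made on $\partial M$. In particular, mean convexity is a necessary condition for embeddedness.

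We also find the least total curvature for which Coskunuzer's phenomenon occurs. By Ekholm, White and Wienholtz \cite{EWW}, it does not occur for total curvature at most $4\pi$. We construct curves on strictly mean convex balls, with total curvature less than $4\pi+\e$, for which every embedded disk has area more than $\Lambda$ times the minimum. Here $\e>0$ and $\Lambda>1$ are arbitrary (Theorem \ref{fourpi}).

The second property is White's theorem \cite{Wh} that a minimizer with boundary $k\Gamma$ is a sum of $k$ minimizers with boundary $\Gamma$. It holds in a $3$-manifold $M$ when $H_2(M)=0$, and \cite{Co1} gives a counterexample with $k=2$ in a punctured $3$-torus. We show that it holds for all metrics if and only if every closed orientable surface in $M$ separates. On every other $M$, for every $\Gamma$ and every $k\geq2$, the least area bounded by $k\Gamma$ can be made an arbitrarily small fraction of the least area bounded by $\Gamma$ (Theorem \ref{decomp}).

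The last property is disjointness. Theorem 5.1 of \cite{Co1} says that if disjoint curves $\Gamma_1,\Gamma_2\subset\partial M$ bound intersecting absolutely area minimizing surfaces, then $H_2(M)\neq0$ or the curves are not homologous in $\partial M$, and it provides one example of each kind. We decide the question for every triple $(M,\Gamma_1,\Gamma_2)$. The minimizers intersect for some strictly mean convex metric if and only if $M$ contains a closed orientable nonseparating surface or $[\Gamma_1]\neq\pm[\Gamma_2]$ in $H_1(\partial M)$ (Theorem \ref{intersect}).

Section 2 collects definitions and known results. Section 3 treats embeddedness, Section 4 treats decomposition, and Section 5 treats intersections.

\section{Preliminaries}

Curves and metrics are smooth, and homology has integer coefficients. We write $\D$ for the closed unit disk and $\D_r$ for the concentric closed disk of radius $r$.

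\begin{defn}
A compact Riemannian $3$-manifold with smooth boundary is \emph{mean convex} if the mean curvature $H$ of its boundary is nonnegative, and \emph{strictly mean convex} if $H>0$. The sign is chosen so that $H>0$ for a round ball.
\end{defn}

\begin{defn}
A \emph{spanning disk} of a simple closed curve $\Gamma\subset\BR^3$ is a Lipschitz map $Y:\D\to\BR^3$ which sends $\partial\D$ homeomorphically onto $\Gamma$. It is \emph{embedded} if it is injective. We write $|Y|$ for its area, counted with multiplicity, and $a(\Gamma)$ for the infimum of these areas. If $\Gamma\subset M\subset\BR^3$, then $a_M(\Gamma)$ is the infimum over spanning disks with image in $M$. An \emph{area minimizing disk} is a conformal harmonic spanning disk of area $a(\Gamma)$, so it always minimizes in all of $\BR^3$.
\end{defn}

By the theorem of Douglas and Rad\'o, area minimizing disks exist. They are the minimizers of the Dirichlet energy $E=\frac12\int|\nabla Y|^2$ among $W^{1,2}$ maps whose boundary values are continuous weakly monotone parametrizations of $\Gamma$, and the minimum of $E$ is $a(\Gamma)$ \cite{DHS}. They are smooth on $\D$ with at most finitely many boundary branch points \cite{DHT}, and they are immersions on $\Int\D$ \cite{Os,Gu,Al}. We will use the following standard compactness statement.

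\begin{lem}\label{compact}
Let $Y_j$ be spanning disks of $\Gamma$ with $|Y_j|\to a(\Gamma)$. After passing to a subsequence, there are homeomorphisms $\phi_j$ of $\D$ such that $Y_j\circ\phi_j$ converges strongly in $W^{1,2}$ to an area minimizing disk.
\end{lem}

\begin{proof}
Morrey's lemma on $\e$-conformal maps \cite{Mo} gives $\phi_j$ with $Y_j\circ\phi_j\in W^{1,2}$ and $E(Y_j\circ\phi_j)\leq|Y_j|+1/j$. Impose a three point condition. By the Courant-Lebesgue lemma, a subsequence converges weakly in $W^{1,2}$ and uniformly on $\partial\D$ to a map $X$ in the class above, with $E(X)\leq a(\Gamma)$. So $X$ is an area minimizing disk. The energies converge to $E(X)$, hence the convergence is strong.
\end{proof}

For the rest of this section, and in Sections 4 and 5, $M$ is a compact connected oriented $3$-manifold with nonempty boundary. For a properly embedded oriented surface $\Sigma$, we write $[\Sigma]$ for its class in $H_2(M,\partial M)$.

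\begin{defn}
Let $\Gamma\subset\partial M$ be an oriented simple closed curve which is nullhomologous in $M$, and let $g$ be a metric. We write $m_g(k\Gamma)$ for the least mass $\M_g$ of an integral current in $M$ with boundary $k\Gamma$. A current attaining it is an \emph{absolutely area minimizing surface}, or briefly a \emph{minimizer}, for $k\Gamma$.
\end{defn}

Minimizers exist. If $g$ is strictly mean convex, then every minimizer for $\Gamma$ is a smooth, connected, properly embedded surface of multiplicity one (\cite{Fe,HS}; see \cite[Section 2]{CE}). By unique continuation, two such minimizers which agree near $\Gamma$ are equal. The next lemma is known \cite{Ha,Co3,CE}. We include a proof of the version for relative homology.

\begin{lem}\label{disjoint}
Let $g$ be strictly mean convex, and let $\Sigma_1,\Sigma_2$ be minimizers for disjoint curves $\Gamma_1,\Gamma_2\subset\partial M$. If $[\Sigma_1]=[\Sigma_2]$, then $\Sigma_1\cap\Sigma_2=\emptyset$.
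\end{lem}

\begin{proof}
The set $\Sigma_1\cap\Sigma_2$ is compact in $\Int M$ and has zero area. In $\Int M$ we have $\Sigma_1-\Sigma_2=\partial[\![u]\!]$ for an integer valued function $u$. For $t\in\BZ$, the boundary of $\{u\geq t\}$ in $\Int M$ is $C_t=A_t-B_t$, where the pieces $A_t$ partition $\Sigma_1$ and the pieces $B_t$ partition $\Sigma_2$, up to sets of zero area. A collar of $\Gamma_1$ lies in one piece $A_{t_1}$, and a collar of $\Gamma_2$ lies in one piece $B_{t_2}$.

If $t_1=t_2$, let $C=\sum_{t\neq t_1}C_t$, $\Sigma_1'=\Sigma_1-C$ and $\Sigma_2'=\Sigma_2+C$. If $t_1\neq t_2$, let $\Sigma_1'=C_{t_1}$ and $\Sigma_2'=-C_{t_2}$. In both cases $\partial\Sigma_i'=\Gamma_i$ and the total mass has not increased. So $\Sigma_1'$ is a minimizer. It agrees with $\Sigma_1$ near $\Gamma_1$, hence $\Sigma_1'=\Sigma_1$, and this forces $\Sigma_1=A_{t_1}$. But two distinct minimal surfaces which meet in the interior cross transversally somewhere, and near such a crossing $\Sigma_1$ contains parts of two different pieces $A_t$.
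\end{proof}

\begin{defn}
$M$ has the \emph{separation property} if every closed connected orientable surface embedded in $\Int M$ separates $M$.
\end{defn}

Equivalently, the map $H_2(M)\to H_2(M,\partial M)$ is zero, that is, $H_2(M)$ is generated by the components of $\partial M$. For connected $\partial M$ this means $H_2(M)=0$. In general it is weaker: it holds for every domain in $\BR^3$.

\section{Example I: The Meeks-Yau Theorem in $\BR^3$}

There are two main sufficient conditions for the solution of the Plateau problem to be embedded. The first concerns the position of the curve.

\begin{thm}\cite{MY2}\label{MY}
Let $M$ be a compact mean convex $3$-manifold, and let $\Gamma\subset\partial M$ be a simple closed curve nullhomotopic in $M$. Then $\Gamma$ bounds a disk of least area among disks in $M$, and every such disk is embedded.
\end{thm}

The second concerns its total curvature.

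\begin{thm}\cite{EWW}\label{EWW}
A compact branched minimal surface in $\BR^3$ bounded by a smooth simple closed curve of total curvature at most $4\pi$ is embedded.
\end{thm}

For convex $M\subset\BR^3$, area minimizing disks stay in $M$, so Theorem \ref{MY} applies to them. The example in \cite{Co1} shows that for mean convex $M$ they need not be embedded. We first show that this happens as soon as Theorem \ref{EWW} allows it, and then we characterize the domains for which it happens.

\subsection{Example I-A: Total curvature close to $4\pi$.}

Almgren and Thurston \cite{AT} and Hubbard \cite{Hu} constructed unknots of total curvature less than $4\pi+\e$ which bound no embedded disk in their convex hulls. By Theorem \ref{MY}, those curves do not lie on any mean convex ball. Unknots whose embedded spanning disks all have very large area were constructed in \cite{HLT}. Our curves lie on mean convex balls, so they do bound embedded minimal disks. We lower their total curvature by stretching in one direction, an idea of Milnor \cite{Mi}.

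\begin{thm}\label{fourpi}
For any $\e>0$, $\Lambda>1$ and $n\geq1$, there are a smooth strictly mean convex $3$-ball $M\subset\BR^3$ and a simple closed curve $\Gamma\subset\partial M$ with the following properties.
\begin{enumerate}
\item The total curvature of $\Gamma$ is less than $4\pi+\e$.
\item No smooth spanning disk of $\Gamma$ with area at most $\Lambda\,a(\Gamma)$ is embedded.
\item Every area minimizing disk of $\Gamma$ sends at least $2n$ interior points to $\Gamma$.
\end{enumerate}
\end{thm}

The domain is a long U-shaped tube whose ends are flattened into two wide parallel paddles. The curve is the boundary of a ribbon which runs through the tube and twists $n$ times. A disk of small area must run across the gap between the paddles, and then the twists force it to intersect itself.

\begin{proof}
Fix a smooth convex curve in the $xz$-plane which is symmetric under $x\mapsto-x$, has curvature at most $1/3$, and consists of an arc $c\subset\{z\leq0\}$ and two rays $\{x=\pm R,\ z\geq0\}$. Necessarily $R\geq3$. Put $w=18(R+1)\Lambda$, and choose smooth monotone functions $\theta,b,f$ on $[0,4]$ such that
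\begin{itemize}
\item $\theta=0$ near $0$, and $\theta=2\pi n$ on $[1,4]$;
\item $b=1$ on $[0,1]$, and $b=w$ on $[2,4]$;
\item $f=1$ on $[0,3]$, and $f(s)=4-s$ on $[7/2,4]$.
\end{itemize}
Let $L$ be large, and evaluate these functions at $s=z/L$. The constants in the $O(\cdot)$ terms below are independent of $L$.

Let $M$ be the union of the closed unit disks normal to $c$ and the two arms
$$\{\,0\leq z\leq4L,\quad (x\mp R)^2+y^2/b^2\leq f\,\}.$$
This is a smooth $3$-ball. On the tube around $c$, one principal curvature is $1$ and the other is at least $-1/2$. On an arm, the defining function $G=(x\mp R)^2+y^2/b^2-f$ has nonzero gradient along $\{G=0\}$, and
$$\Hess G=\operatorname{diag}(2,\,2/b^2,\,0)+O(1/L).$$
The trace of $\Hess G$ on any plane is therefore at least $2/w^2-O(1/L)$. So $M$ is strictly mean convex for large $L$.

Let $\gamma_\pm$ be the union of the translate $c\pm(0,1,0)$ and the two arcs
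$$\big(-R,\ \pm b\sqrt f,\ z\big),\qquad \big(R\pm\sin\theta,\ \pm b\sqrt f\cos\theta,\ z\big),\qquad 0\leq z\leq4L.$$
The arcs $\gamma_+$ and $\gamma_-$ lie in $\partial M$ and meet only at the two tips $(\pm R,0,4L)$. For $z\geq7L/2$ their union consists of two planar parabolas $z=L(4-y^2/w^2)$. Hence $\Gamma=\gamma_+\cup\gamma_-$ is a smooth simple closed curve in $\partial M$.

Each translate of $c$ has total curvature $\pi$, and each parabola has total curvature less than $\pi$. The remaining four arcs have the form $z\mapsto(\eta(z/L),z)$, $0\leq z\leq7L/2$, with $\eta$ smooth and independent of $L$. Their total curvature is at most $\int L^{-2}|\eta''(z/L)|\,dz=O(1/L)$. This proves (1) for large $L$.

The length of $\Gamma$ is $16L+O(1)\leq17L$. The plane $\{x=0\}$ cuts $\Gamma$ into two halves. Match each point of one half with its mirror image, except where $0\leq z\leq L$; there, match the points of the same $\gamma_\pm$ at the same height. Matched points are at distance at most $2R+2$. The segments joining them form a spanning disk of area at most $(R+1)\operatorname{length}(\Gamma)$. Therefore
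\begin{equation}\label{upper}
\Lambda\,a(\Gamma)\leq17(R+1)\Lambda L<wL.
\end{equation}

Now let $Y$ be a smooth spanning disk with $|Y|\leq\Lambda\,a(\Gamma)$, and let $h$ be its $z$-coordinate. By \eqref{upper}, the coarea formula and Sard's theorem, there is a regular value $t\in(2L,3L)$ of $h$ and of $h|_{\partial\D}$ such that $Y|_{\{h=t\}}$ has length less than $w$. This level set contains two disjoint arcs, whose endpoints are sent to the four points $(\pm R,\pm w,t)$. By the length bound, the image of neither arc reaches $\{y=0\}$. So we can name the arcs $\sigma_\pm$, where $Y(\sigma_\pm)$ joins the endpoints of $\gamma_\pm\cap\{z\leq t\}$ inside the half plane $\{z=t,\ \pm y>0\}$.

The arcs $\sigma_\pm$ cut off disjoint closed disks $E_\pm\subset\D$, whose boundaries are sent to the disjoint closed curves
$$K_\pm=Y(\sigma_\pm)\cup\big(\gamma_\pm\cap\{z\leq t\}\big).$$
Straightening $Y(\sigma_\pm)$ inside its half plane does not change the linking number of $K_+$ and $K_-$. After straightening, these curves are the edges of a closed band with a convex planar core and $n$ full twists. So the linking number is $\pm n$. Thus $Y(E_+)$ meets $K_-\subset Y(E_-)$, which proves (2).

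If $Y$ is area minimizing, then $h<t$ in $\Int E_+$ by the maximum principle. So every point of $E_+$ sent to $K_-$ is an interior point sent to $\gamma_-$. If there are finitely many such points, each contributes $0$ or $\pm1$ to the linking number, because $Y$ is an immersion there. Hence there are at least $n$ of them. The same holds for $E_-$, which proves (3).
\end{proof}

\begin{rmk}
The curve $\Gamma$ bounds two different stable minimal disks without interior branch points: an area minimizing disk, and the embedded disk given by Theorem \ref{MY}. So the constant $4\pi$ in Nitsche's uniqueness theorem \cite{Ni} is sharp within this class of disks. B\"ohme \cite{Bo} announced curves of total curvature at most $4\pi+\e$ which bound many minimal disks, possibly branched; see the discussion in \cite{ALLS}.
\end{rmk}

\subsection{Example I-B: A converse to the Meeks-Yau theorem.}

Let $M\subset\BR^3$ be a compact domain with smooth connected boundary $S$. Call a smooth simple closed curve in $S$ \emph{admissible} if it is nullhomotopic in $M$.

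\begin{thm}\label{converse}
The following are equivalent.
\begin{enumerate}
\item Every admissible curve bounds an embedded area minimizing disk.
\item Every admissible curve bounds an area minimizing disk contained in $M$.
\end{enumerate}
If they hold, then $M$ is mean convex.
\end{thm}

The main direction is (1)$\Rightarrow$(2). Starting from a disk which leaves $M$, we produce one which crosses $S$, and then we run a thin finger of the boundary curve through the crossing. Piercing a disk by a thin hook is used for particular curves in \cite[Section 4]{Co2}. Here the finger has to stay in a prescribed surface, and the disk may be tangent to that surface or coincide with it on an open set. We also need the disk to be unique. For this we adapt Morgan's approach to generic uniqueness \cite{Mg} to variations inside $S$.

\begin{proof}
Assume (2), and suppose that $H<0$ at a point of $S$. Let $d$ be the signed distance to $S$, negative in $M$. In a small ball about that point, the level sets of $d$ have negative mean curvature. Take an admissible curve in this ball, and an area minimizing disk $X\subset M$ for it. By the convex hull property, $X$ stays in the ball. The function $d\circ X\leq0$ vanishes on $\partial\D$, so it has an interior minimum. There $X$ is tangent to a level set of $d$, and the Laplacian of $d$ on $X$ equals the mean curvature of that level set. This is negative, a contradiction. So $M$ is mean convex, and Theorem \ref{MY} gives (1).

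Now assume that (1) holds and (2) fails. By Lemma \ref{compact}, some admissible curve satisfies
\begin{equation}\label{gap}
a(\Gamma)<a_M(\Gamma).
\end{equation}
If two admissible curves are joined by a Lipschitz homotopy in $S$ of area at most $\de$, then their values of $a$ differ by at most $\de$, and so do their values of $a_M$. Indeed, we can attach the homotopy to a spanning disk, and changing the parametrization of a boundary curve costs no area. In particular, \eqref{gap} survives homotopies of small area.

One such homotopy is a \emph{finger move}. Let $\beta\subset S$ be an embedded arc which meets $\Gamma$ only at its initial point, transversally, and let $\alpha\subset\beta\setminus\Gamma$ be a compact subarc. Push $\Gamma$ across a thin disk in $S$ which runs along $\beta$ and has $\alpha$ in its boundary. For any $\de>0$, this gives an admissible curve containing $\alpha$. It is joined to $\Gamma$ by a homotopy of area less than $\de$ in the $\de$-neighborhood of $\Gamma\cup\beta$.

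\medskip
\noindent{\bf Step 1: A convex spot.}
Let $p\in S$ be a point farthest from the origin. The principal curvatures at $p$ are positive, and $M$ meets the tangent plane at $p$ only in $p$. Hence, for all $p'\in S$ near $p$, the set $M\setminus\{p'\}$ lies strictly on one side of the tangent plane at $p'$. Let $U$ be a small open ball about $p$. Each point of $U\setminus\Int M$ lies on or beyond one of these planes, namely the one at its nearest point of $S$. So the strong maximum principle gives:
\begin{equation}\label{spot}
\text{if $X$ is an area minimizing disk with boundary in $S$, then }X(\Int\D)\cap U\subset\Int M.
\end{equation}
Since $S$ is connected, after a finger move we may assume that the curve in \eqref{gap} meets $U$.

\medskip
\noindent{\bf Step 2: Uniqueness.}
We perturb the curve inside $S\cap U$ so that its area minimizing disk is unique. Choose coordinates $(\xi,\eta)\in(-2,2)^2$ on an open subset of $S\cap U$ in which the curve is $\{\eta=0\}$. Choose $e_k\in C_c^\infty(-1,1)$, $k\in\BN$, whose span is uniformly dense in $C_c(-1,1)$, with $\|e_k\|_{C^k}\leq2^{-k}\de$. For $t\in[0,1]^{\BN}$, let $\Gamma^t$ be obtained by replacing $\{\eta=0\}$ with the graph $\eta=\sum t_ke_k(\xi)$. For small $\de$, all these curves are admissible and satisfy \eqref{gap}.

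The function $t\mapsto a(\Gamma^t)$ is continuous, and it is Lipschitz in each variable. By Fubini's theorem for the product Lebesgue measure, there is $t\in(0,1)^{\BN}$ at which all its partial derivatives exist. From now on $\Gamma=\Gamma^t$, and $I$ is the arc $|\xi|<1$ of $\Gamma$.

Let $V_k$ be a compactly supported smooth vector field on $\BR^3$ which equals $e_k(\xi)\partial_\eta$ on a neighborhood of $I$ in $S$, and vanishes on $\Gamma\setminus I$. For small $|s|$, its flow $\Phi_s$ carries $\Gamma$ to the curve $\Gamma_s$ obtained by replacing $t_k$ with $t_k+s$. If $X$ is any area minimizing disk of $\Gamma$, then $|\Phi_s\circ X|\geq a(\Gamma_s)$, with equality at $s=0$. Both sides are differentiable at $0$, so the first variation formula gives
$$\int_I e_k\,\langle\partial_\eta,\nu_X\rangle=\frac{\partial}{\partial t_k}a(\Gamma^t),$$
where $\nu_X$ is the outer unit conormal of $X$. Thus, away from finitely many branch points, $\langle\partial_\eta,\nu_X\rangle$ does not depend on $X$ along $I$. The unit vector $\nu_X$ is orthogonal to $\Gamma$. By the supporting planes of Step 1, its component along the outer normal of $S$ is nonnegative. These facts determine $\nu_X$. So all area minimizing disks of $\Gamma$ have the same conormal along $I$.

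By (1), we may fix an embedded area minimizing disk $X$. Put $\Sigma=X(\Int\D)$. Let $X'$ be any other area minimizing disk. Near a point of $I$ where neither disk is branched, the two boundary sheets are graphs over the same domain. They solve the minimal surface equation with the same Cauchy data on a boundary arc, so they coincide by unique continuation. Hence the open set
$$W=\{\zeta\in\Int\D\ :\ X'\text{ maps a neighborhood of }\zeta\text{ into }\Sigma\}$$
is nonempty. The surface $\Sigma$ is real analytic and closed in $\BR^3\setminus\Gamma$. By analyticity, a point $\zeta\in\overline W$ with $X'(\zeta)\notin\Gamma$ belongs to $W$. So $X':W\to\Sigma$ is a proper local diffeomorphism, and therefore onto. Since $|X'|=|X|$, the set $W$ has full measure, and so $X'(\D)=X(\D)$.

The map $X^{-1}\circ X':\Int\D\to\D$ is continuous and locally injective. By invariance of domain, it omits $\partial\D$. Thus $W=\Int\D$, and $X^{-1}\circ X'$ is a covering of $\Int\D$ which is conformal or anticonformal. So $X'$ is a reparametrization of $X$ by an automorphism of $\D$.

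\medskip
\noindent{\bf Step 3: An arc in $S$ which crosses the disk.}
By \eqref{spot}, $\Sigma$ contains a point $x_0\in\Int M$. By \eqref{gap}, it contains a point $x_1\notin M$. Choose $r<1$ so that both lie in the interior of $P=X(\D_r)$. Let $Q\cong\Int P\times(-\e,\e)$ be a thin normal neighborhood disjoint from $\Gamma$, with normal coordinate $\tau$.

We claim that $\tau$ takes both signs on some component of $S\cap Q$. Suppose not. Let $S_+$ be the union of the components on which $\tau\geq0$, and let $S_-$ be the union of the others, on which $\tau\leq0$. These sets are disjoint and closed in $Q$. Join $x_0$ to $x_1$ by an arc $\gamma\subset\Int P$. Choose a continuous function $\psi$ on $\gamma$ which vanishes at the endpoints and equals $\mp1$ near $\gamma\cap S_\pm$. For small $s>0$, the path $x\mapsto(x,s\psi(x))$ misses both $S_+$ and $S_-$. It joins $x_0$ to $x_1$ without meeting $S$, which is impossible.

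So there is a smooth embedded arc $\alpha\subset S\cap Q$ from $\{\tau>0\}$ to $\{\tau<0\}$. Its intersection number with $P$ is $\pm1$. Each component of $S\setminus\Gamma$ is adjacent to every point of $\Gamma$. Hence $\alpha$ extends to an embedded arc $\beta\subset S$ which starts transversally at a point of $\Gamma\cap U$ and is otherwise disjoint from $\Gamma$. By \eqref{spot}, $\Sigma$ misses $\beta\cap U$. So there is $r'\in(r,1)$ with
\begin{equation}\label{collar}
X(\zeta)\notin\Gamma\cup\beta\qquad\text{for }r'\leq|\zeta|<1.
\end{equation}

\medskip
\noindent{\bf Step 4: The finger pierces the disk.}
Let $\Gamma_j\supset\alpha$ be obtained from $\Gamma$ by finger moves along $\beta$ with $\de=1/j$. By (1), $\Gamma_j$ bounds an embedded area minimizing disk $X_j$. Define a spanning disk $Y_j$ of $\Gamma$ by $Y_j(\zeta)=X_j(2\zeta)$ on $\D_{1/2}$, and by the finger homotopy on the annulus $A=\{1/2\leq|\zeta|\leq1\}$. Then
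$$|Y_j|\leq a(\Gamma_j)+1/j\leq a(\Gamma)+2/j.$$
By Lemma \ref{compact} and Step 2, a subsequence of reparametrizations $Z_j=Y_j\circ\phi_j$ converges to $X$ strongly in $W^{1,2}$. Consequently, for any given center, a further subsequence converges uniformly on almost every circle with that center.

Choose $\rho\in(r',1)$ such that $Z_j\to X$ uniformly on $\partial\D_\rho$. The set $\phi_j^{-1}(A)$ is connected and contains $\partial\D$, and $Z_j$ maps it into the $1/j$-neighborhood of $\Gamma\cup\beta$. By \eqref{collar}, for large $j$ it misses $\partial\D_\rho$, and hence all of $\D_\rho$. So $Z_j|_{\D_\rho}$ is a reparametrization of an interior part of $X_j$. In particular, $Z_j(B)$ lies in the convex hull of $Z_j(\partial B)$ for each disk $B\subset\D_\rho$.

Fix $\kappa>0$ such that $2\kappa$ is less than both $\operatorname{dist}(\partial P,\alpha)$ and $\operatorname{dist}(P,\partial\alpha)$. Cover $\D_r$ by finitely many disks $B\subset\D_\rho$ such that $X(B)$ has diameter less than $\kappa$ and, along a subsequence, $Z_j\to X$ uniformly on each $\partial B$. The convex hull property gives $|Z_j-X|<2\kappa$ on $\D_r$ for large $j$. The linear homotopy from $X|_{\D_r}$ to $Z_j|_{\D_r}$ then preserves the intersection number with $\alpha$, so $Z_j(\D_r)$ meets $\alpha\subset\Gamma_j$. Thus $X_j$ sends an interior point to its own boundary curve. This contradicts the embeddedness of $X_j$.
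\end{proof}

\begin{rmk}
By Theorem \ref{converse}, a closed connected surface in $\BR^3$ with $H<0$ at a single point carries an admissible curve which bounds no embedded area minimizing disk. So does the boundary of Spadaro's mean convex ball \cite{Sp}. Connectedness of $S$ is needed: a spherical shell satisfies (1) but not (2).

Convexity is not necessary for the conditions of the theorem. Suppose that $M$ is mean convex and strictly star-shaped about the origin. The surfaces $\lambda S$, $\lambda>1$, foliate $\BR^3\setminus M$, and the maximum principle keeps every minimal disk with boundary in $S$ inside $M$. So (1) and (2) hold.
\end{rmk}

\section{Example II: Boundaries with Multiplicity}

White \cite{Wh} proved that an area minimizing hypersurface in Euclidean space with boundary $k\Gamma$ is a sum of $k$ area minimizing hypersurfaces with boundary $\Gamma$. In a manifold, such a decomposition would imply $m_g(k\Gamma)=k\,m_g(\Gamma)$. Coskunuzer's example \cite{Co1} has $m_g(2\Gamma)<2\,m_g(\Gamma)$. The general situation is as follows.

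\begin{thm}\label{decomp}
Let $\Gamma\subset\partial M$ be a simple closed curve nullhomologous in $M$, and let $k\geq2$.
\begin{enumerate}
\item If $M$ has the separation property, then for every metric, every minimizer for $k\Gamma$ is a sum of $k$ minimizers for $\Gamma$.
\item Otherwise, for every $\Lambda>0$ there is a strictly mean convex metric $g$ with $m_g(\Gamma)>\Lambda\,m_g(k\Gamma)$.
\end{enumerate}
\end{thm}

Part (1) is White's argument by level sets, adapted to this setting. Part (2) needs two lemmas. The first confines minimizers to a given set by enlarging the metric elsewhere. Conformal changes of this kind are used by Zhang \cite{Zh} to make given submanifolds minimizing.

\begin{lem}\label{local}
Let $g$ be a metric on $M$ and let $K\subset M$ be compact. There are strictly mean convex metrics $g_j$ with the following properties.
\begin{enumerate}
\item On each compact subset of $K\cap\Int M$, we have $g_j=g$ for large $j$.
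\item $\M_{g_j}(T)\to\M_g(T)$ for each integral $2$-current $T$ supported in $K$.
\item If integral $2$-currents $T_j$ have a common boundary and $\M_{g_j}(T_j)$ is bounded, then a subsequence converges in the flat norm to an integral current $T$ supported in $K$, with $\M_g(T)\leq\limsup\M_{g_j}(T_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho\geq0$ be a smooth function with zero set $K$. Put $g_j=e^{2v_j}(1+j\rho)g$, where $0\leq v_j\leq1/j$ and $v_j$ is supported within distance $1/j$ of $\partial M$. Multiplying a metric by $e^{2v}$ changes $H$ to $e^{-v}(H+2\partial_Nv)$, where $N$ is the outer unit normal. So $g_j$ is strictly mean convex if we choose $\partial_Nv_j$ large enough. Now (1) and (2) are clear. Since $\M_{g_j}(T_j)\geq\int(1+j\rho)\,d\|T_j\|_g$, part (3) follows from the compactness theorem \cite{Fe} and lower semicontinuity.
\end{proof}

The second lemma is topological. The \emph{dual graph} of a properly embedded oriented surface has one vertex for each complementary region, and one edge for each component of the surface, directed by the normal. It is connected.

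\begin{lem}\label{connected}
Let $F\subset\Int M$ be a closed connected oriented nonseparating surface, and let $\Gamma\subset\partial M$ be a simple closed curve nullhomologous in $M$. There are connected properly embedded oriented surfaces $\Sigma$ and $W_k$, $k\geq1$, such that $\partial\Sigma=\Gamma$, the boundary of $W_k$ consists of $k$ coherently oriented parallel copies of $\Gamma$, and $[W_k]=k[\Sigma]+[F]$. We can take $\partial W_1=\Gamma$.
\end{lem}

\begin{proof}
The group $H_2(M,\partial M)\cong H^1(M)$ is free, and $[F]$ is primitive because some loop crosses $F$ exactly once. If $\Gamma$ separates its component of $\partial M$, obtain $\Sigma$ by pushing one side into $M$, so that $[\Sigma]=0$. Otherwise $[\Gamma]$ is primitive in $H_1(\partial M)$, and we take any connected $\Sigma$ with boundary $\Gamma$.

In both cases $\omega=k[\Sigma]+[F]$ is primitive. This is clear in the first case. In the second, if $\ell$ divides $\omega$, then applying the boundary map shows that $\ell$ divides $k$. So $\ell$ divides $[F]$, and $\ell=\pm1$.

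Resolving the intersections of $F$ with $k$ parallel copies of $\Sigma$ gives an embedded oriented surface with class $\omega$ and the required boundary. Let $W_k$ be such a surface with the fewest components. In its dual graph, no two edges enter the same vertex, and no two edges leave the same vertex. Otherwise we could join the two components by a tube in that region, respecting orientations. So the graph is a directed path or a directed cycle. A path would give $\omega=0$. A cycle of length $\ell$ makes all components homologous relative to $\partial M$, so $\ell$ divides $\omega$. Hence $\ell=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomp}]
(1) Let $T$ be a minimizer for $k\Gamma$, and let $\Sigma$ be any integral current in $M$ with boundary $\Gamma$. Attach an open exterior collar to each component of $\partial M$, and call the result $M^+$. The cycle $T-k\Sigma$ is homologous to a combination of components of $\partial M$, and each of these bounds its collar in $M^+$. So $T-k\Sigma=\partial[\![u]\!]$ in $M^+$, where $u$ is integer valued, has locally bounded variation, and is constant on each collar. Put
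$$T_i=\Sigma+\partial\big[\!\big[\,\lfloor(u+i)/k\rfloor\,\big]\!\big],\qquad i=0,\dots,k-1.$$
These currents are supported in $M$ and have boundary $\Gamma$. Since $\sum_i\lfloor(u+i)/k\rfloor=u$, their sum is $T$.

Orient the rectifiable set which carries $\Sigma$ and the jumps of $u$. At almost every point of it, let $\mu$ and $\sigma$ be the multiplicities of $T$ and $\Sigma$. Name the traces $u^\pm$ of $u$ so that $\mu=k\sigma+u^+-u^-$. The multiplicity of $T_i$ is
$$\sigma+\Big\lfloor\frac{u^++i}{k}\Big\rfloor-\Big\lfloor\frac{u^-+i}{k}\Big\rfloor=\Big\lfloor\frac{u^-+i+\mu}{k}\Big\rfloor-\Big\lfloor\frac{u^-+i}{k}\Big\rfloor.$$
It is zero or has the sign of $\mu$. So there is no cancellation, and
$$\M_g(T)=\sum_i\M_g(T_i)\geq k\,m_g(\Gamma)\geq m_g(k\Gamma)=\M_g(T).$$
Hence each $T_i$ is a minimizer.

(2) Take $W_k$ from Lemma \ref{connected}, and an annulus $A\subset\partial M$ containing $\Gamma$ and its parallel copies. Apply Lemma \ref{local} to $K=W_k\cup A$ and any metric. Since $k\Gamma$ bounds a current supported in $K$, the sequence $m_{g_j}(k\Gamma)$ is bounded.

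If $m_{g_j}(\Gamma)$ had a bounded subsequence, then $\Gamma$ would bound an integral current $T$ supported in $K$. By the constancy theorem, $T$ has a constant multiplicity $\ell\in\BZ$ on the connected surface $\Int W_k$. Then $T-\ell W_k$ is supported in $A$, so $\Gamma$ is homologous to $\ell k\Gamma$ in $A$. This is impossible for $k\geq2$. Hence $m_{g_j}(\Gamma)\to\infty$.
\end{proof}

\begin{rmk}
The metric obtained for $k=2$ and $\Lambda=1$ makes the decomposition fail for all $k\geq2$ at once, because $m_g(k\Gamma)\leq m_g(2\Gamma)+(k-2)\,m_g(\Gamma)<k\,m_g(\Gamma)$.
\end{rmk}

\section{Example III: Minimizers with Disjoint Boundaries}

We now give the exact form of \cite[Theorem 5.1]{Co1}. The two examples there are a handlebody of genus two and a punctured $3$-torus, each with a particular pair of curves.

\begin{thm}\label{intersect}
Let $\Gamma_1,\Gamma_2\subset\partial M$ be disjoint simple closed curves, each nullhomologous in $M$. The following are equivalent.
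\begin{enumerate}
\item For every strictly mean convex metric, every minimizer for $\Gamma_1$ is disjoint from every minimizer for $\Gamma_2$.
\item $M$ has the separation property, and $[\Gamma_1]=\pm[\Gamma_2]$ in $H_1(\partial M)$.
\end{enumerate}
If they fail, there is a strictly mean convex metric for which each $\Gamma_i$ has a unique minimizer, and these two minimizers intersect.
\end{thm}

The examples come from the following construction.

\begin{lem}\label{tube}
Let $\Sigma_1,\Sigma_2$ be disjoint connected properly embedded oriented surfaces with $\partial\Sigma_i=\Gamma_i$ and $[\Sigma_1]\neq\pm[\Sigma_2]$. Then $\Gamma_1$ and $\Gamma_2$ have intersecting minimizers for some strictly mean convex metric.
\end{lem}

\begin{proof}
The dual graph of $\Sigma_1\cup\Sigma_2$ has two edges. If neither is a loop, then the graph is a path or a cycle, and $[\Sigma_1]=\pm[\Sigma_2]$. So one edge, say $\Sigma_2$, is a loop. Then some complementary region is adjacent to both sides of $\Sigma_2$, and also to $\Sigma_1$. Choose an embedded arc which starts and ends on the same side of $\Sigma_1$, crosses $\Sigma_2$ once transversally, and otherwise stays in that region. Add a thin tube to $\Sigma_1$ along this arc, and keep the name $\Sigma_1$ for the resulting oriented surface. Now $\Sigma_1\cap\Sigma_2$ is a transverse circle, and $\Sigma_1\setminus\Sigma_2$ is connected.

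Choose a metric $g$ and a small closed ball $B\subset\Int M$, centered on this circle, such that $B$ is a round Euclidean ball and the surfaces $\Sigma_i\cap B$ are perpendicular equatorial disks. Apply Lemma \ref{local} to $K=\Sigma_1\cup\Sigma_2\cup B$. Minimizers for $\Gamma_i$ in the metrics $g_j$ subconverge to a current $T_i$ supported in $K$, with $\partial T_i=\Gamma_i$ and $\M_g(T_i)\leq\M_g(\Sigma_i)$.

The surface $\Sigma_1\setminus(\Sigma_2\cup B)$ is connected and contains $\Gamma_1$. By the constancy theorem, the cycle $T_i-\Sigma_i$ has constant multiplicity on it. This multiplicity is zero, since a cycle has no boundary along $\Gamma_1$. So the cycle is supported in $\Sigma_2\cup B$, and the same argument shows that it vanishes on $\Sigma_2\setminus B$. The part of $T_i$ in $B$ therefore has the same boundary as the flat disk $\Sigma_i\cap B$, and no larger mass. Hence $T_i=\Sigma_i$.

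For large $j$ we have $g_j=g$ on $B$. By the regularity theory for minimizers \cite{Fe}, the convergence to these disks of multiplicity one is smooth in $\Int B$. The disks cross transversally, so the minimizers intersect for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intersect}]
Assume (2), and orient the curves so that $[\Gamma_1]=[\Gamma_2]$. If $\Sigma_1,\Sigma_2$ are minimizers, then $[\Sigma_1]-[\Sigma_2]$ lies in the kernel of $H_2(M,\partial M)\to H_1(\partial M)$. This kernel is the image of $H_2(M)$, which is zero by the separation property. So Lemma \ref{disjoint} gives (1).

Assume (1). By Lemma \ref{tube}, for each strictly mean convex metric $g$, any minimizer for $\Gamma_1$ and any minimizer for $\Gamma_2$ have the same class up to sign. Taking boundaries gives $[\Gamma_1]=\pm[\Gamma_2]$. It also follows that all minimizers for $\Gamma_1$ have the same class
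$$c(g)\in H_2(M,\partial M)/\pm1.$$

We claim that $c(g)$ does not depend on $g$. If $g_j\to g$, then minimizers for $g_j$ subconverge in the flat norm to a minimizer for $g$. Integral cycles of small flat norm are nullhomologous \cite{Fe}, so $c$ is locally constant. It remains to see that the space of strictly mean convex metrics is connected. Given two such metrics $g_0,g_1$, choose $v$ with outer normal derivative so large that $e^{2v}\big((1-s)g_0+sg_1\big)$ is strictly mean convex for all $s\in[0,1]$. The paths $e^{2sv}g_0$ and $e^{2sv}g_1$ are strictly mean convex as well, and they complete a path from $g_0$ to $g_1$. This proves the claim.

Let $\Sigma$ be any connected properly embedded oriented surface with boundary $\Gamma_1$, and apply Lemma \ref{local} to $K=\Sigma$. By the constancy theorem, minimizers for $\Gamma_1$ subconverge to $\Sigma$. Hence $c=\pm[\Sigma]$. If $M$ contained a closed connected oriented nonseparating surface $F$, we could apply this to both surfaces $\Sigma$ and $W_1$ of Lemma \ref{connected}. This would give $[\Sigma]+[F]=\pm[\Sigma]$, so $[F]=0$ or $[F]=-2[\Sigma]$. Both are impossible, since $[F]$ is primitive. This proves (2).

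Finally, suppose that (1) fails, and let $\Sigma_1,\Sigma_2$ be intersecting minimizers for a strictly mean convex metric $g$. Let $\rho\geq0$ be smooth with zero set $\Sigma_1\cup\Sigma_2$. For small $\e>0$, the metric $(1+\e\rho)g$ is strictly mean convex, and $\Sigma_i$ is still a minimizer. Any minimizer for $\Gamma_i$ in the new metric is supported in $\Sigma_1\cup\Sigma_2$. It agrees with $\Sigma_i$ near $\Gamma_i$, so it equals $\Sigma_i$.
\end{proof}

\begin{rmk}
Nontrivial second homology alone does not produce intersections. For example, let $M=S^2\times[0,1]$. Then $H_2(M)=\BZ$, but minimizers for disjoint boundary curves are disjoint in every strictly mean convex metric. White's decomposition also holds on this manifold, for every metric.
\end{rmk}

\end{document}
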